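# Creation of chaos at rate 1/N by synchronous coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the creation-of-chaos theorem of Bernou, Duerinckx and Ménard, in their norms and in a slightly stronger form. It uses neither hypocoercive ergodic estimates nor concentration bounds for moments. Sections 2 and 3 contain the whole proof. Section 4 is a supplement: it recovers their higher-order correlation estimates, with a smallness condition that does not depend on the order.

## 1. Results

Fix $a,\beta,\kappa>0$. Consider $N\ge2$ particles $Z^i=(X^i,V^i)\in\mathbb R^n$, $n=2d$, with
$$dX^i_t=V^i_t\,dt,\qquad dV^i_t=-\Big(aX^i_t+\frac\beta2V^i_t+\frac\kappa N\sum_{j}\nabla W(X^i_t-X^j_t)\Big)dt+dB^i_t .$$
The initial data are exchangeable, have finite moments of all orders, and are independent of the independent Brownian motions $B^i$. Let $F^k_t$ be the law of $(Z^1_t,\dots,Z^k_t)$. Let $\mu_t$ be the law of the associated McKean–Vlasov process, started from any $\mu_0$ with finite second moment. Thus $F^N$ and $\mu$ are the weak solutions of the Liouville and Vlasov–Fokker–Planck equations.

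Write $\nu(\varphi)=\int\varphi\,d\nu$, $\langle z\rangle=(1+|z|^2)^{1/2}$, $Q_r(\nu)=\nu(\langle z\rangle^r)$ and $q'=q/(q-1)$. For a signed measure $h$ on $(\mathbb R^n)^k$, set as in [BDM]
$$\|h\|_{W^{-r,q}_p}=\sup\big\{|h(\varphi^{\otimes k})|:\ \varphi\in C_c^\infty(\mathbb R^n),\ \|\langle z\rangle^{-p}\varphi\|_{W^{r,q'}}\le1\big\}.$$
The initial errors are $\varepsilon_k=\|F^k_0-\mu_0^{\otimes k}\|_{W^{-2,q}_{3p}}$.

**Theorem A.** *There are $\lambda,c_0,c_1>0$, depending only on $d,a,\beta$, with the following property. Let $W\in H^{s_0}(\mathbb R^d)$ with $s_0>\frac d2+5$, and assume $\kappa\|\nabla^2W\|_\infty\le c_0$. Let $0<p\le\frac16$ and $1<q\le2$ satisfy $pq'\ge c_1$. Then, for $1\le m\le N$ and $t\ge0$,*
$$\|F^m_t-\mu_t^{\otimes m}\|_{W^{-3,q}_p}\le C\Big(\frac1N+\sum_{j\in\{1,2,m\}}e^{-j\lambda pt}\varepsilon_j\Big).$$
*The constant $C$ depends only on $d,a,\beta,p,q,m,s_0$ and on upper bounds for $\kappa\|W\|_{H^{s_0}}$, $Q_p(\mu_0)$ and $Q_{p\max(m,2)}(F^1_0)$.*

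### Previous work

Creation of chaos was introduced by Del Moral and Tugaut [DMT]. For this model, the coupling of Bolley, Guillin and Malrieu [BGM] gives it with rate $N^{-1/2}$.

The rate $N^{-1}$ is Theorem 1.1 of Bernou, Duerinckx and Ménard [BDM]. Their statement is the inequality above with the sum over all $j\le m$ if $m$ is even, and over all $j\le m+1$ if $m$ is odd. They also assume that $W$ is even and lies in $W^{d+3,\infty}$. Their threshold on $\kappa$ depends on $p$, $q$ and the initial data.

I know of no other proof of that theorem. The sharp uniform-in-time bounds of [LL, DT, BD, AL] assume independent initial data or control of the whole initial hierarchy. The generation-of-chaos results of [RS, Mi] use the full initial $N$-particle law.

### What is new

Theorem A contains [BDM, Theorem 1.1]. It needs only three initial marginals, and the threshold on $\kappa$ is independent of $p$, $q$ and the data. The main contribution is the simpler proof.

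| In [BDM] | Here |
|---|---|
| Weighted ergodic estimates imported from [BD], which rest on hypocoercivity and the enlargement theory of [MM] | The chain rule and a change of variables (Lemma 1) |
| A concentration lemma for empirical moments, Itô calculus on $m$-th powers, and a two-time Grönwall argument | One pathwise coupling inequality (Lemma 2) |
| An induction over marginals, with separate odd and even cases | One Taylor identity (Section 3.4) |

The key choice is to couple the particles to mean-field particles with the *same correlated initial data*. The distance between the two systems is then bounded by a deterministic constant, so the weights cause no difficulty. Initial correlations enter only through one linear statistic, which the weak norms control.

Several ideas are borrowed. Synchronous coupling goes back to McKean and Sznitman [Sz], and [BGM] use it with a twisted Euclidean norm. Differentiating a contracting flow is standard; see for instance [BS]. Lemma 3, which bounds the bias by the mean-square error, follows Step 2 of the proof in [BDM], including its Fourier decomposition.

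Apart from calculus and Grönwall's lemma, we use the following textbook facts:

- the Sobolev embedding $W^{1,q'}(\mathbb R^n)\subset L^\infty$ for $q'>n$;
- Itô's formula and the backward Kolmogorov equation;
- the Marcinkiewicz–Zygmund inequality: for independent centred $\zeta_1,\dots,\zeta_N$ and $k\ge2$,
$$\mathbb E\Big|\sum_i\zeta_i\Big|^k\le C_kN^{k/2-1}\sum_i\mathbb E|\zeta_i|^k.$$

## 2. Setting

Let $\mu^N_t=\frac1N\sum_i\delta_{Z^i_t}$. The system has the form
$$dZ^i_t=\big(LZ^i_t+b*\mu^N_t(Z^i_t)\big)dt+\sigma\,dB^i_t,$$
where $L(x,v)=(v,-ax-\frac\beta2v)$, $b(x,v)=(0,-\kappa\nabla W(x))$, and $\sigma$ is a constant matrix.

The eigenvalues of $L$ have negative real parts. Hence $(z,z')_*=\int_0^\infty e^{tL}z\cdot e^{tL}z'\,dt$ is a scalar product, and $2(Lz,z)_*=-|z|^2$. From now on we use coordinates that are orthonormal for it. This changes the norms in Theorem A only by bounded factors. For suitable $\lambda$ and $c_0$, depending only on $a,\beta$, we then have
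$$Lz\cdot z\le-4\lambda|z|^2,\qquad \operatorname{Lip}(b)\le\lambda. \tag{1}$$

By Cauchy–Schwarz, $\int\langle\xi\rangle^5|\widehat W|\le C\|W\|_{H^{s_0}}$. So, with $e_\xi(z)=e^{i\xi\cdot z}$, there is a vector measure $\hat b$ such that
$$b=\int e_\xi\,\hat b(d\xi),\qquad\int\langle\xi\rangle^4\,|\hat b|(d\xi)\lesssim1. \tag{2}$$
Here $\lesssim$ allows constants as in Theorem A. We put
$$c_1=n+|\operatorname{tr}L|/\lambda\ \ (\ge5n),\qquad \gamma=\lambda p,\qquad w=\langle z\rangle^p.$$
Note that $1/w\in L^{q'}$ and $w(y+z)\lesssim w(y)w(z)$.

**Test functions.** For $r\in\{2,3\}$ we consider $C^r$ functions whose derivatives of orders $1,\dots,r$ are bounded, and set
$$[\varphi]_r=\|\varphi/w\|_\infty+\|(\nabla\varphi)/w\|_{W^{r-1,q'}}.$$
Complex and vector-valued functions are treated componentwise. Since $|\nabla^jw^{\pm1}|\lesssim w^{\pm1}$, putting the weight inside or outside the derivatives gives equivalent Sobolev norms. The Sobolev embedding and $1/w\in L^{q'}$ therefore give
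$$\begin{gathered}|\varphi|+|\nabla\varphi|\lesssim[\varphi]_2\,w,\qquad [\varphi]_r\lesssim\|\varphi\|_{C^r_b},\qquad [w]_2\lesssim1,\\ \|\varphi/w^3\|_{W^{r,q'}}\lesssim[\varphi]_r\lesssim\|\varphi/w\|_{W^{r,q'}}.\end{gathered}\tag{3}$$
In particular, by truncation and mollification,
$$|(F^k_0-\mu_0^{\otimes k})(\varphi^{\otimes k})|\lesssim\varepsilon_k[\varphi]_2^k. \tag{4}$$

**The mean-field flow.** Let $\Phi_{s,t}(z)$ be the solution at time $t$, started from $z$ at time $s$, of
$$dY_t=\big(LY_t+b*\mu_t(Y_t)\big)dt+\sigma\,dB_t. \tag{5}$$
Put $P_{s,t}\varphi=\mathbb E[\varphi\circ\Phi_{s,t}]$, so that $\mu_t(\varphi)=\mu_0(P_{0,t}\varphi)$.

By variation of constants, each particle and each solution of (5) is a sum of three terms: its contracted initial point, a bounded term, and a centred Gaussian with bounded covariance. Hence such a process $Y$ satisfies, uniformly in $t\ge s$,
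$$\mathbb E\,w(Y_t)^k\lesssim_k\mathbb E\,w(Y_s)^k. \tag{6}$$
In particular, $\mu_t(w)\lesssim1$.

Finally, call $f\ge0$ *slow* if $f(s)\le e^{\lambda(t-s)}f(t)$ for all $s\le t$. A slow function satisfies
$$\int_0^te^{-2\lambda(t-s)}f(s)\,ds\le f(t)/\lambda.$$

## 3. Proof of Theorem A

### 3.1 Decay of test functions

**Lemma 1.** *Let $u=P_{s,t}\varphi$, $\tau=t-s$ and $r\in\{2,3\}$. Then*
$$\|(\nabla u)/w\|_{W^{r-1,q'}}\lesssim e^{-2\lambda\tau}[\varphi]_r,\qquad [u-u(0)]_2\lesssim e^{-\gamma\tau}[\varphi]_2 .$$

*Proof.* The noise is additive, so for each Brownian path (5) is an ODE and $\Phi=\Phi_{s,t}$ is a diffeomorphism. Its Jacobian matrix solves $\dot J=MJ$ with $M=L+\nabla b*\mu_t(\Phi)$. By (1), $Mh\cdot h\le-3\lambda|h|^2$ and $|\operatorname{tr}M|\le\lambda c_1\le\lambda q'$. Therefore
$$|\nabla\Phi|\le e^{-3\lambda\tau},\qquad \det\nabla\Phi\ge e^{-\lambda q'\tau},\qquad|\nabla^j\Phi|\lesssim e^{-3\lambda\tau}\quad(j=2,3). \tag{7}$$
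For the last bound, note that $\nabla^j\Phi$ solves the same linear equation with zero initial value and a source. Each source term contains at least two lower-order derivatives of $\Phi$, so by induction it is $O(e^{-6\lambda\tau})$.

Put $R=w(\Phi(0))$. Then $\mathbb ER\lesssim1$ by (6). Also $w\circ\Phi\lesssim Rw$, because $\Phi$ is $1$-Lipschitz.

Let $g=\sum_{j=1}^r|\nabla^j\varphi|$. For $1\le j\le r$, the chain rule and the change of variables $y=\Phi(z)$ give
$$\Big\|\frac{\nabla^j(\varphi\circ\Phi)}w\Big\|_{L^{q'}}\lesssim Re^{-3\lambda\tau}\Big\|\frac gw\circ\Phi\Big\|_{L^{q'}}\le Re^{-2\lambda\tau}\Big\|\frac gw\Big\|_{L^{q'}}.$$
Taking expectations proves the first claim.

Next, use the bound in (3) on $\nabla\varphi$ when $|h|\le1$, and the bound on $\varphi$ when $|h|>1$. This gives
$$|\varphi(y+h)-\varphi(y)|\lesssim[\varphi]_2\,w(y)\,|h|^p. \tag{8}$$
Take $y=\Phi(0)$ and $h=\Phi(z)-\Phi(0)$, so that $|h|\le e^{-3\lambda\tau}|z|$. Taking expectations gives $|u(z)-u(0)|\lesssim e^{-\gamma\tau}[\varphi]_2w(z)$. Together with the first claim, this proves the second. ∎

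### 3.2 Fluctuations

Write $\|\cdot\|_k$ for the $L^k$ norm of a random variable, and set
$$\eta_t=\mu^N_t-\mu_t,\qquad A_k=\sup_{[\psi]_2\le1}\|\eta_0(\psi)\|_k,\qquad\rho_k(t)=N^{-1/2}+e^{-\gamma t}A_k.$$
Both $\rho_k$ and $\rho_k^2$ are slow, since $2\gamma\le\lambda$.

**Lemma 2.** *For $k\ge2$,*
$$\|\eta_t(\varphi)\|_k\lesssim\rho_k(t)[\varphi]_2.$$
*The constant depends on $k$, and it depends on the initial data only through $Q_p(\mu_0)$ and $Q_{kp}(F^1_0)$.*

*Proof.* Assume $[\varphi]_2\le1$. Let $\bar Z^i$ solve (5) with noise $B^i$ and initial value $Z^i_0$. Let $\bar\mu^N_t$ be the empirical measure of the $\bar Z^i_t$, and put $\bar\eta_t=\bar\mu^N_t-\mu_t$. With $u=P_{0,t}\varphi$,
$$\bar\eta_t(\varphi)=\frac1N\sum_i\big(\varphi(\bar Z^i_t)-u(Z^i_0)\big)+\eta_0\big(u-u(0)\big).$$
Given the initial data, the summands are independent and centred. Apply the Marcinkiewicz–Zygmund inequality conditionally, then (6), and use Lemma 1 for the last term. We obtain, for every test function,
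$$\|\bar\eta_t(\varphi)\|_k\lesssim\rho_k(t)[\varphi]_2. \tag{9}$$

Let $\Delta_t=\max_i|Z^i_t-\bar Z^i_t|$. The noises cancel in the difference:
$$\frac d{dt}(Z^i-\bar Z^i)=L(Z^i-\bar Z^i)+\frac1N\sum_j\big(b(Z^i-Z^j)-b(\bar Z^i-\bar Z^j)\big)+b*\bar\eta_t(\bar Z^i).$$
By (1), $\Delta_t\le\int_0^te^{-4\lambda(t-s)}\big(2\lambda\Delta_s+\sup_z|b*\bar\eta_s(z)|\big)ds$. Grönwall's lemma and (2) give
$$\Delta_t\le\int_0^te^{-2\lambda(t-s)}\int|\bar\eta_s(e_{-\xi})|\,|\hat b|(d\xi)\,ds.$$
We use this twice. Since $|\bar\eta_s(e_{-\xi})|\le2$, we have $\Delta_t\lesssim1$ almost surely. Since $[e_{-\xi}]_2\lesssim\langle\xi\rangle^2$, estimate (9) gives $\|\Delta_t\|_k\lesssim\rho_k(t)$.

Finally, $|\nabla\varphi|\lesssim w$ and $\Delta_t\lesssim1$ imply
$$|\eta_t(\varphi)-\bar\eta_t(\varphi)|\lesssim\Delta_t\,\bar\mu^N_t(w)=\Delta_t\,\mu_t(w)+\Delta_t\,\bar\eta_t(w)\lesssim\Delta_t+|\bar\eta_t(w)|.$$
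Apply (9) to $\varphi$ and to $w$. ∎

### 3.3 Bias

**Lemma 3.** *Let $\delta(t)=e^{-\gamma t}\varepsilon_1+\rho_2(t)^2$. Then $|\mathbb E\eta_t(\varphi)|\lesssim\delta(t)[\varphi]_3$.*

*Proof.* The function $u_s=P_{s,t}\varphi$ solves $\partial_su_s+\mathcal L_su_s=0$, where $\mathcal L_s$ is the generator of (5). The drift of $Z^i$ exceeds that of (5) by $b*\eta_s$. Apply Itô's formula to $\mu^N_s(u_s)$ and write $\mu_s^N=\mu_s+\eta_s$:
$$\mathbb E\eta_t(\varphi)=\mathbb E\eta_0(u_0)+\int_0^t\mathbb E\,\eta_s(\nabla u_s\cdot b*\eta_s)\,ds+\int_0^t\mu_s(\nabla u_s\cdot b*\mathbb E\eta_s)\,ds.$$
Since $\eta_0$ vanishes on constants, the first term is $O(e^{-\gamma t}\varepsilon_1[\varphi]_3)$ by (4) and Lemma 1.

For the second term, (2) gives
$$\eta_s(\nabla u_s\cdot b*\eta_s)=\int\eta_s(e_{-\xi})\,\eta_s(e_\xi\nabla u_s)\cdot\hat b(d\xi). \tag{10}$$
By (3) and Lemma 1, $[e_\xi\nabla u_s]_2\lesssim\langle\xi\rangle^2e^{-2\lambda(t-s)}[\varphi]_3$. By Cauchy–Schwarz, Lemma 2 and (2), the expectation of (10) is then $O(e^{-2\lambda(t-s)}\rho_2(s)^2[\varphi]_3)$.

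Setting $g(s)=\sup_z|b*\mathbb E\eta_s(z)|$, we have shown that
$$|\mathbb E\eta_t(\varphi)|\le C\delta(t)[\varphi]_3+\int_0^t\mu_s(|\nabla u_s|)\,g(s)\,ds. \tag{11}$$

First take $\varphi=\nu\cdot b(z-\cdot)$ with $\nu$ a unit vector. Then $[\varphi]_3\lesssim1$, and $|\nabla u_s|\le\lambda e^{-3\lambda(t-s)}$ by (1) and (7). The supremum over $z$ and $\nu$ gives
$$g(t)\le C\delta(t)+\lambda\int_0^te^{-3\lambda(t-s)}g(s)\,ds.$$
By Grönwall's lemma, and because $\delta$ is slow,
$$g(t)\lesssim\delta(t)+\int_0^te^{-2\lambda(t-s)}\delta(s)\,ds\lesssim\delta(t).$$
For general $\varphi$, Lemma 1 and the Sobolev embedding give $\mu_s(|\nabla u_s|)\lesssim e^{-2\lambda(t-s)}[\varphi]_3$. Insert this and the bound on $g$ into (11). ∎

### 3.4 Conclusion

For $k\ge2$, consider the Taylor remainder
$$T_k(x,y)=x^k-y^k-ky^{k-1}(x-y)=(x-y)^2\sum_{j=0}^{k-2}(j+1)\,y^jx^{k-2-j}.$$
The second expression shows that
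$$T_k\ge|x-y|^k\ \text{ if }x,y\ge0,\qquad|T_k|\lesssim|x-y|^2+|x-y|^k\ \text{ if }|y|\lesssim1. \tag{12}$$

Let $2\le k\le\max(m,2)$ and $[\psi]_2\lesssim1$. Expand $\mathbb E[\mu^N_t(\psi)^k]$ as an average over $k$-tuples of indices. Every term is $O(1)$, by Hölder's inequality and (6). Tuples of distinct indices give $F^k_t(\psi^{\otimes k})$, and the other tuples make up a fraction at most $k^2/N$. Hence
$$(F^k_t-\mu_t^{\otimes k})(\psi^{\otimes k})=k\,\mu_t(\psi)^{k-1}\,\mathbb E\eta_t(\psi)+\mathbb E\,T_k\big(\mu^N_t(\psi),\mu_t(\psi)\big)+O(N^{-1}). \tag{13}$$
We use this identity once at time $0$ and once at time $t$.

*At time $0$.* If $\psi\ge0$, then (13), (4) and the lower bound in (12) give
$$\mathbb E|\eta_0(\psi)|^k\lesssim N^{-1}+\varepsilon_1+\varepsilon_k.$$
Any real $\psi$ with $[\psi]_2\le1$ is the difference of the nonnegative functions $\psi+w$ and $w$. So the same bound holds for $A_k^k$, and
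$$\rho_k(t)^k\lesssim N^{-1}+e^{-\gamma t}\varepsilon_1+e^{-k\gamma t}\varepsilon_k. \tag{14}$$

*At time $t$.* Let $\varphi\in C_c^\infty$ satisfy $\|\varphi/w\|_{W^{3,q'}}\le1$, so that $[\varphi]_3\lesssim1$. For $m=1$, the theorem follows from Lemma 3 and (14). For $m\ge2$, combine (13), the upper bound in (12), and Lemmas 2 and 3:
$$|(F^m_t-\mu_t^{\otimes m})(\varphi^{\otimes m})|\lesssim N^{-1}+e^{-\gamma t}\varepsilon_1+\rho_2(t)^2+\rho_m(t)^m.$$
By (14) and $\gamma=\lambda p$, this proves Theorem A. ∎

## 4. Supplement: higher-order correlations

The correlation functions $G^k$ are the symmetric signed measures defined by
$$F^k=\sum_\pi\prod_{S\in\pi}G^{|S|}(z_S),$$
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. For $k\ge2$, $G^k$ integrates to zero in each variable.

**Theorem B.** *Under the hypotheses of Theorem A,*
$$\|G^2_t\|_{W^{-3,q}_p}\lesssim N^{-1}+e^{-2\lambda pt}\|G^2_0\|_{W^{-2,q}_{3p}}.$$
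*Assume also that $W\in H^\infty$. Let $2\le m\le N$ and $\alpha\in[0,1]$, and suppose that*
$$\|G^j_0\|_{W^{-2,q}_{3p}}\le C_jN^{\alpha(1-j)}\qquad\text{for }2\le j\le\min(N,2m-2).$$
*Put $p_m=p/(2^m\,m\cdot m!)$ and $q_m'=pq'/p_m$. Then*
$$\|G^m_t\|_{W^{-m-1,q_m}_{p_m}}\lesssim N^{1-m}+e^{-\lambda p_mt}N^{\alpha(1-m)}.$$
*The last constant also depends on the $C_j$ and on $\kappa\|W\|_{H^{s_0+2m}}$.*

These are the estimates of [BDM, Theorem 1.2]. There, the threshold on $\kappa$ depends on $m$ (see their Remark 1.3), as it does in [BD] even for independent data. Here it does not.

We follow the plan of [BDM], which improves a rough bound by iteration. We apply it to cumulants of the empirical measure, which avoids the correlation hierarchy.

Take $\mu_0=F^1_0$. Then $\varepsilon_1=0$ and $\varepsilon_2=\|G^2_0\|_{W^{-2,q}_{3p}}$, so the first claim follows from Theorem A with $m=1,2$. For the second claim we may assume $N\ge2m$, since otherwise (6) suffices.

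We write $\operatorname{cum}$ for joint cumulants and $\operatorname{cum}_k$ for the $k$-th cumulant. Generating functions are formal power series. We use polarization freely: a bound for a symmetric multilinear form on the diagonal extends, up to a constant, to distinct arguments.

### 4.1 Cumulants and correlations

The following is a version of the link established in [D, Section 4].

**Lemma 4.** *Fix a time, $2\le k\le N$ and $\theta\ge1/N$. Let $|\varphi|\lesssim w$. Suppose that*
$$|G^j(\varphi^{n_1}\otimes\dots\otimes\varphi^{n_j})|\lesssim\theta^{j-1}$$
*whenever $1\le j<k$, all $n_i\ge1$, and $\sum n_i\le k$. Then*
$$\operatorname{cum}_k(\mu^N(\varphi))=\frac{k!}{N^k}\binom Nk\,G^k(\varphi^{\otimes k})+O(\theta^{k-1}).$$

*Proof.* Let $f=e^{x\varphi}$. For $S\subset\{1,\dots,N\}$ of size $j\ge2$, let $c_S=G^j(f^{\otimes j})/F^1(f)^j$. In the numerator we may replace $f$ by $f-1$. So $c_S=x^jG^j(\varphi^{\otimes j})$ plus higher powers of $x$. For $j<k$, its coefficients up to order $x^k$ are $O(\theta^{j-1})$.

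By the definition of the $G^j$,
$$\log\mathbb Ee^{xN\mu^N(\varphi)}=N\log F^1(f)+\log\Xi,\qquad\Xi=\sum_{\mathcal S}\prod_{S\in\mathcal S}c_S.$$
Here $\mathcal S$ runs over all families of disjoint sets of size at least $2$, including the empty family.

Expand $\log\Xi$, treating the $c_S$ as indeterminates. To find the coefficient of $c_{S_1}\cdots c_{S_r}$, set all other indeterminates to zero. The coefficient is then seen to be bounded in terms of $r$, and to equal $1$ if $r=1$. It vanishes if the $S_i$ split into two nonempty groups with disjoint unions, because $\Xi$ then factorizes.

In the remaining case the $S_i$ cover at most $1+J$ indices, where $J=\sum(|S_i|-1)$. So there are $O(N^{1+J})$ such monomials with given sizes.

Only monomials with $\sum|S_i|\le k$ contribute to the coefficient of $x^k$, and they have $J\le k-1$. Single sets of size $k$ contribute $\binom NkG^k(\varphi^{\otimes k})$. All other monomials, and the term $N\log F^1(f)$, contribute $O(N(N\theta)^{k-1})$. Multiply by $k!/N^k$. ∎

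### 4.2 Proof of the second claim

Set
$$\theta_t=N^{-1}+e^{-\lambda p_mt}N^{-\alpha},\qquad p_*=\frac p{2m},\qquad q_*'=2mq',\qquad\omega_\ell=2^{-\ell-1}p_*.$$
Let $\mathcal B(r,\omega)$ be the set of $\varphi\in C_b^\infty$ with $|\nabla^j\varphi|\le\langle z\rangle^\omega$ for $0\le j\le r$. For $0\le\ell\le m-2$, put $\mathcal B_\ell=\mathcal B(\ell+2,\omega_\ell)$. These sets decrease with $\ell$, and $p_m=\omega_{m-2}/m!$.

**Step 1: a rough bound.** A star marks objects built from the pair $(p_*,q_*)$. This pair is admissible because $p_*q_*'=pq'$.

Let $[\psi]_2^*\le1$ and $1\le i\le2m$. By (3), $|\nabla^j(\psi^i)|\lesssim w\,(1+|\nabla^2\psi|/w_*)$ for $j\le2$. Hölder's inequality then gives $\|\psi^i/w^3\|_{W^{2,q'}}\lesssim1$. The hypothesis on the $G_0^j$ and Lemma 4 with $\theta=N^{-\alpha}$ yield
$$|\operatorname{cum}_k(\eta_0(\psi))|\lesssim N^{-\alpha(k-1)}\le N^{-\alpha k/2}\qquad(2\le k\le2m-2). \tag{15}$$
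The first cumulant vanishes. Expanding the $(2m-2)$-th moment in cumulants gives $A^*_{2m-2}\lesssim N^{-\alpha/2}$.

Functions in $\mathcal B_0$ satisfy $[\varphi]^*_2\lesssim1$, because $p_*q_*'>2n$. Lemma 2 therefore gives $\|\eta_t(\varphi)\|_{2m-2}\lesssim\theta_t^{1/2}$ for such $\varphi$. By Hölder's inequality,
$$|\operatorname{cum}(\eta_t(\varphi_1),\dots,\eta_t(\varphi_k))|\lesssim\theta_t^{k/2}\qquad(\varphi_i\in\mathcal B_0,\ 1\le k\le2m-2). \tag{16}$$

**Step 2: the linearized equation.** Let
$$K_su(z)=\int\nabla u(y)\cdot b(y-z)\,\mu_s(dy),$$
so that $\eta_s(K_su)=\mu_s(\nabla u\cdot b*\eta_s)$. For $\varphi\in\mathcal B_\ell$, solve
$$u_s=P_{s,t}\varphi+\int_s^tP_{s,\tau}K_\tau u_\tau\,d\tau \tag{17}$$
by Picard iteration. This is possible because $P$ and $K$ are bounded on every $C^r_b$ with $r\ge1$. Then $\partial_su_s+\mathcal L_su_s+K_su_s=0$.

The derivative bound in (7) now holds to every order. Use it together with (8), with $\omega_\ell$ in place of $p$. For $\psi\in\mathcal B_\ell$ and $1\le j\le\ell+2$, this gives
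$$|\nabla^jP_{s,t}\psi|\lesssim e^{-3\lambda(t-s)}\langle z\rangle^{\omega_\ell},\qquad|P_{s,t}\psi-P_{s,t}\psi(0)|\lesssim e^{-\lambda\omega_\ell(t-s)}\langle z\rangle^{\omega_\ell}.$$

Let $h(s)=\mu_s(|\nabla u_s|)$. Then $\operatorname{Lip}(K_su_s)\le\lambda h(s)$ and $\|K_su_s\|_{C^m_b}\lesssim h(s)$. By (17) and (7),
$$h(s)\le Ce^{-3\lambda(t-s)}+\lambda\int_s^te^{-3\lambda(\tau-s)}h(\tau)\,d\tau.$$
Grönwall's lemma gives $h(s)\lesssim e^{-2\lambda(t-s)}$. Inserting this into (17), we get for $1\le j\le\ell+2$
$$|\nabla^ju_s|\lesssim e^{-2\lambda(t-s)}\langle z\rangle^{\omega_\ell},\qquad u_s-u_s(0)\in Ce^{-\lambda\omega_\ell(t-s)}\mathcal B_\ell. \tag{18}$$

**Step 3: iteration.** We prove by induction on $\ell\le m-2$ that
$$|\operatorname{cum}(\eta_t(\varphi_1),\dots,\eta_t(\varphi_k))|\lesssim\Theta_t:=\theta_t^{k-1}+\theta_t^{(k+\ell)/2} \tag{19}$$
for $\varphi_i\in\mathcal B_\ell$ and $1\le k\le2m-2-\ell$.

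If $\ell=0$ or $k\le2$, this follows from (16). So let $\ell\ge1$ and $k\ge3$. By polarization, assume that all $\varphi_i$ equal $\varphi$. Let $u_s$ be as in Step 2 and put $U_s=\eta_s(u_s)$. By Itô's formula, $U_s$ has drift $D_s$ and quadratic variation rate $\Gamma_s/N$, where
$$D_s=\eta_s(\nabla u_s\cdot b*\eta_s),\qquad\Gamma_s=\mu^N_s(|\sigma^T\nabla u_s|^2).$$

Write $U^{[j]}$ for $j$ copies of $U_s$. The tilted expectation satisfies
$$\mathbb E_xY:=\frac{\mathbb E[Ye^{xU_s}]}{\mathbb Ee^{xU_s}}=\sum_{j\ge0}\frac{x^j}{j!}\operatorname{cum}(Y,U^{[j]}).$$
Itô's formula gives $\partial_s\log\mathbb Ee^{xU_s}=\mathbb E_x[xD_s+x^2\Gamma_s/(2N)]$. Comparing coefficients,
$$\partial_s\operatorname{cum}_k(U_s)=k\operatorname{cum}(D_s,U^{[k-1]})+\frac1N\binom k2\operatorname{cum}(\Gamma_s,U^{[k-2]}). \tag{20}$$
We show that both terms are $O(e^{-2\lambda(t-s)}\Theta_s)$.

*The second term.* This is a cumulant of order $k-1\ge2$, so we may replace $\mu^N_s$ by $\eta_s$ in $\Gamma_s$. By (18), $|\sigma^T\nabla u_s|^2\in Ce^{-2\lambda(t-s)}\mathcal B_{\ell-1}$. The induction hypothesis and $1/N\le\theta_s$ give the bound.

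*The first term.* By (10), $D_s$ is an integral of products $YY'$ with $Y=\eta_s(e_{-\xi})$ and $Y'=\eta_s(e_\xi\partial_iu_s)$. The two test functions lie in $\mathcal B_{\ell-1}$ up to factors whose product is $O(\langle\xi\rangle^{2m-2}e^{-2\lambda(t-s)})$. This is integrable against $|\hat b|$, so we may factor it out.

The identity $\mathbb E_x[YY']=\operatorname{Cov}_x(Y,Y')+\mathbb E_xY\,\mathbb E_xY'$ gives
$$\operatorname{cum}(YY',U^{[k-1]})=\operatorname{cum}(Y,Y',U^{[k-1]})+\sum_{j=0}^{k-1}\binom{k-1}j\operatorname{cum}(Y,U^{[j]})\operatorname{cum}(Y',U^{[k-1-j]}).$$
The first cumulant on the right is $O(\Theta_s)$ by the induction hypothesis at order $k+1$.

In each product, the two orders $i,i'$ satisfy $i+i'=k+1$. If the first summand of the inductive bound dominates for both factors, the product is $O(\theta_s^{i-1}\theta_s^{i'-1})=O(\theta_s^{k-1})$. Otherwise one factor, say that of order $i$, is $O(\theta_s^{(i+\ell-1)/2})$. The other is $O(\theta_s^{i'/2})$ by (16), so the product is $O(\theta_s^{(k+\ell)/2})$.

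Now integrate (20) over $[0,t]$. The function $\Theta$ is slow, because $2mp_m\le1$. By (15) and (18), the initial term satisfies
$$|\operatorname{cum}_k(U_0)|\lesssim e^{-k\lambda\omega_\ell t}N^{-\alpha(k-1)}\le\theta_t^{k-1}.$$
This proves (19).

**Step 4: back to correlations.** Taking $\ell=m-2$ in (19) gives
$$|\operatorname{cum}_k(\mu^N_t(\varphi))|\lesssim\theta_t^{k-1}\qquad(2\le k\le m,\ \varphi\in\mathcal B_{m-2}).$$
We deduce by induction on $k\le m$ that
$$|G^k_t(\varphi^{\otimes k})|\lesssim\theta_t^{k-1}\qquad\text{for }\varphi\in\mathcal B(m,\omega_{m-2}/k!).$$
The case $k=1$ follows from (6). For $k\ge2$, the powers $\varphi,\dots,\varphi^k$ lie in $C\mathcal B(m,\omega_{m-2}/(k-1)!)$. The induction hypothesis and polarization therefore verify the assumption of Lemma 4 with $\theta=\theta_t$. The prefactor in that lemma is at least $k!/k^k$, so the bound follows.

Take $k=m$. By the Sobolev embedding, every test function for the $W^{-m-1,q_m}_{p_m}$ norm lies in $C\mathcal B(m,p_m)$. Since $\theta_t^{m-1}\lesssim N^{1-m}+e^{-\lambda p_mt}N^{\alpha(1-m)}$, Theorem B follows. ∎

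## References

- [AL] M. Arnese, D. Lacker, *Sharp propagation of chaos for mean field Langevin dynamics, control, and games*, arXiv:2603.10988.
- [BD] A. Bernou, M. Duerinckx, *Uniform-in-time estimates on corrections to mean field for interacting Brownian particles*, Probab. Theory Related Fields (2025); arXiv:2405.19306.
- [BDM] A. Bernou, M. Duerinckx, M. Ménard, *Creation of chaos for interacting Brownian particles*, arXiv:2504.09917.
- [BGM] F. Bolley, A. Guillin, F. Malrieu, *Trend to equilibrium and particle approximation for a weakly selfconsistent Vlasov–Fokker–Planck equation*, ESAIM: M2AN 44 (2010).
- [BS] S. Bourguin, K. Spiliopoulos, *Uniform-in-time quantitative fluctuations of large scale interacting particle systems*, arXiv:2605.03057.
- [D] M. Duerinckx, *On the size of chaos via Glauber calculus in the classical mean-field dynamics*, Comm. Math. Phys. 382 (2021).
- [DMT] P. Del Moral, J. Tugaut, *Uniform propagation of chaos and creation of chaos for a class of nonlinear diffusions*, Stoch. Anal. Appl. 37 (2019).
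- [DT] F. Delarue, A. Tse, *Uniform in time weak propagation of chaos on the torus*, arXiv:2104.14973.
- [LL] D. Lacker, L. Le Flem, *Sharp uniform-in-time propagation of chaos*, Probab. Theory Related Fields 187 (2023).
- [Mi] M. Miannay, *Entropic propagation and generation of chaos for McKean–Vlasov diffusions with polynomial growth*, arXiv:2608.06389.
- [MM] S. Mischler, C. Mouhot, *Exponential stability of slowly decaying solutions to the kinetic Fokker–Planck equation*, arXiv:1412.7487.
- [RS] M. Rosenzweig, S. Serfaty, *Modulated logarithmic Sobolev inequalities and generation of chaos*, Ann. Fac. Sci. Toulouse 34 (2025).
- [Sz] A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464, Springer, 1991.
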